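\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ee}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\di}{\diamondsuit}
\newcommand{\supp}{{\mathrm{supp}}\,}
\newcommand{\inte}{{\mathrm{int}}\,}
\newcommand{\dv}{{\mathrm{div}}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{The P\'olya-Szeg\H{o} inequality for arbitrary rearrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 28A20, 46E35; secondary: 46E30, 52A38}
\keywords{P\'olya-Szeg\H{o} inequality, rearrangement, smoothing, Young function, stochastic matrix, bounded variation, anisotropic}

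\begin{abstract}
Bianchi, Gardner, Gronchi, and Kiderlen proved that a smoothing rearrangement satisfies the P\'olya-Szeg\H{o} inequality for every Young function, and asked whether smoothing is necessary. Here the smoothing hypothesis is removed, and all possibilities for the set of Young functions for which a rearrangement satisfies the inequality are determined. These sets are exactly those defined by systems of inequalities for finite stochastic matrices. It follows that the inequality for $\Psi$ implies that for $\Phi$ whenever the conjugate of $\Phi$ is a convex function of the conjugate of $\Psi$; the theorem for smoothing rearrangements is an endpoint case. The $L^p$ inequality implies the inequality for $\Phi$ if and only if $\Phi(t^{1/p})$ is concave, and is implied by the inequality for $\Psi$ if and only if $p$ is at most the upper Matuszewska-Orlicz index of $\Psi$. In particular, smoothing is necessary if and only if the Young function fails the $\Delta_2$ condition. All results are proved in the anisotropic setting and for functions of locally bounded variation.
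\end{abstract}

\maketitle

\section{Introduction}

In its classical form, the P\'olya-Szeg\H{o} inequality says that
$$
\int_{\R^n}\|\nabla f^{\#}(x)\|^p\,dx\le\int_{\R^n}\|\nabla f(x)\|^p\,dx
$$
when $1\le p<\infty$, $f\in W^{1,p}(\R^n)$ is nonnegative, and $f^\#$ is its symmetric decreasing rearrangement; see \cite[Chapter~3]{Baer}. It also holds for Steiner rearrangements and polarizations \cite{BS}, and it has an anisotropic form \cite{AFTL}. The terms used below are defined in Sections~\ref{prelim} and~\ref{maps}.

Bianchi, Gardner, Gronchi, and Kiderlen \cite{BGGK2} traced these results to a single property, which goes back to Sarvas \cite{Sar}. A {\em rearrangement} is any monotonic and equimeasurable map $T$ from the class $\cV(\R^n)$ of nonnegative functions vanishing at infinity to itself. It acts on superlevel sets through a set map $\di_T$. Given a convex body $K$ with the origin in its interior, $T$ is {\em $K$-smoothing} if
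\begin{equation}\label{smoothing}
(\di_T^*A)+dK\subset\di_T(A+dK),
\end{equation}
essentially, for all $d>0$ and bounded measurable $A$, where $\di_T^*A$ is the set of density points of $\di_TA$. The main results of \cite{BGGK2}, Theorems~6.3 and~7.3, state that if $T$ is $K$-smoothing, $\Phi$ is a Young function, and $f\in W^{1,1}_{loc}(\R^n)\cap\cV(\R^n)$, then $Tf\in W^{1,1}_{loc}(\R^n)$ and
\begin{equation}\label{PS}
\int_{\R^n}\Phi\left(h_{-K}(\nabla Tf(x))\right)dx\le\int_{\R^n}\Phi\left(h_{-K}(\nabla f(x))\right)dx,
\end{equation}
provided the right-hand side is finite.

The introduction of \cite{BGGK2} asks whether the smoothing or $K$-smoothing hypothesis is necessary. For the unit ball and $\Phi(t)=t^p$, that paper shows that it is not when $p=1$ (Example~6.6) and that it is when $p=\infty$ (Corollary~4.12). Later work of its authors has treated approximation by polarizations \cite{BGGK3} and, with Cianchi, fully anisotropic integrands for symmetrization with respect to a convex body \cite{BCG}. Earlier, Van Schaftingen \cite{VS} had characterized the transformations that satisfy a given P\'olya-Szeg\H{o} inequality as those induced by set maps that do not increase the associated capacity. We know of no result that decides the necessity of smoothing for any $1<p<\infty$, or that derives the inequality for one finite exponent from that for another.

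In this paper we drop the smoothing hypothesis and determine what remains of \eqref{PS}. For a rearrangement $T$, let $\cP(T)$ be the set of Young functions $\Phi$ for which \eqref{PS} holds for all $f$, the energy being extended in the usual way to functions of locally bounded variation. Let $M$ be a $k\times l$ stochastic matrix, let $a\in(0,\infty)^k$ and $b\in[0,\infty)^l$, and let $\cA(M,a,b)$ be the set of Young functions $\Phi$ such that
\begin{equation}\label{introdiscrete}
\sum_{j=1}^l(uM)_j\,\Phi\left(\frac{b_j}{(uM)_j}\right)\le\sum_{i=1}^ku_i\,\Phi\left(\frac{a_i}{u_i}\right)
\end{equation}
for all $u\in(0,\infty)^k$. Our main result, Theorem~\ref{main}, states that {\em the sets $\cP(T)$ are exactly the intersections of sets $\cA(M,a,b)$}. The answer depends neither on $n\ge2$ nor on $K$. Thus one P\'olya-Szeg\H{o} inequality implies another, for all rearrangements, precisely when the same is true of the elementary inequalities \eqref{introdiscrete}.

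Several explicit results follow. The first is an extrapolation principle, Theorem~\ref{extrap}: if $\Psi\in\cP(T)$ and
$$
\Phi^*=\Lambda\circ\Psi^*
$$
for some Young function $\Lambda$, where the star denotes the conjugate function, then $\Phi\in\cP(T)$. Since $K$-smoothing is equivalent to the inequality for the function $\Psi$ with $\Psi^*(\sigma)=\sigma$, the theorem of \cite{BGGK2} is the endpoint case. We obtain it in Corollary~\ref{smoothBV} for functions of locally bounded variation. (For the symmetric decreasing rearrangement of such functions, see Cianchi and Fusco \cite{CF}.)

The implication between two inequalities is decided in closed form whenever one of the two functions is a power. By Theorem~\ref{powerhyp}, the inequality for $t^p$ implies that for $\Phi$ if and only if $\Phi(t^{1/p})$ is concave. By Theorem~\ref{powerconcl}, the inequality for $\Psi$ implies that for $t^p$ if and only if $p$ is at most the upper Matuszewska-Orlicz index of $\Psi$. For example, a rearrangement that never increases the Dirichlet integral satisfies the $L^p$ inequality for all $1\le p\le2$, and may violate it for every $p>2$. Corollary~\ref{necessity} then answers the question in \cite{BGGK2} for every $K$ and every Young function: {\em $K$-smoothing is necessary for \eqref{PS} if and only if $\Phi$ fails the $\Delta_2$ condition}. So it is necessary for $\Phi(t)=e^t-1$, but not for any $\Phi(t)=t^p$ with $p<\infty$.

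To interpret \eqref{introdiscrete}, think of $a_i$ as the area of a piece of a level surface of $f$, of $u_i$ as the rate at which this piece sweeps out volume, of $b_j$ as the area of a piece of the corresponding level surface of $Tf$, and of $M$ as the derivative of $T$. Section~\ref{linear} produces $M$ by averaging derivatives of $T$ over a finite-dimensional family of perturbations of $f$. Section~\ref{construct} goes the other way. It modifies symmetrization with respect to $K$ near one set of very large perimeter, where the image is given a finely corrugated boundary that moves as $M$ prescribes.

Some of the ingredients have a history. Derivatives of the decreasing rearrangement were introduced by Mossino and Temam \cite{MT} and applied to P\'olya-Szeg\H{o} inequalities by Rakotoson \cite{Rak}. The link between monotonicity and $L^1$ contraction is that of Crandall and Tartar \cite{CT}. Lemma~\ref{discextrap} uses Csisz\'ar's data processing inequality \cite{Csi}, and the averaging of dilates in Lemma~\ref{index} is an idea from the theory of Orlicz sequence spaces \cite[Section~4.a]{LT}. Increasing perimeter by fine corrugation is a standard device in the calculus of variations.

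When neither function is a power, the criterion \eqref{introdiscrete} is still necessary and sufficient, but we have not reduced it to a closed form. The cases of equality, also left open in \cite{BGGK2}, are not treated here.

\section{Preliminaries}\label{prelim}

Throughout, $n\ge2$ and $o$ is the origin in $\R^n$. We write $|A|$ for Lebesgue measure and $\cL^n$ for the class of sets of finite measure; {\em essentially} means up to a null set. The class $\cV(\R^n)$ consists of the measurable $f:\R^n\to[0,\infty)$ with $|\{f>t\}|<\infty$ for all $t>0$. Integrals with no stated domain or measure are Lebesgue integrals over $\R^n$. We put $s^+=\max\{s,0\}$ and $0\cdot\infty=0$, and write $\|u\|_1=\sum_i|u_i|$ for $u\in\R^k$.

A convex body $K\subset\R^n$ with $o\in\inte K$ is fixed. Its support function is $h_K$, its gauge function is $\|\cdot\|_K$, and we abbreviate $h=h_{-K}$. Thus $h(z)=h_K(-z)$ and $-\xi\cdot z\le\|\xi\|_K\,h(z)$. Also, $h_K(\nabla\|x\|_K)=1$ for almost all $x$.

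A {\em Young function} is a convex, left-continuous $\Phi:[0,\infty)\to[0,\infty]$ with $\Phi(0)=0$ that is neither identically $0$ nor identically $\infty$ on $(0,\infty)$. Its conjugate $\Phi^*(\sigma)=\sup_{t\ge0}(\sigma t-\Phi(t))$ is also a Young function, and $\Phi^{**}=\Phi$. We put
$$\Phi^\infty=\lim_{t\to\infty}\Phi(t)/t=\sup\{\sigma:\Phi^*(\sigma)<\infty\}.$$
Let $\Phi_p(t)=t^p$ for $1\le p<\infty$, and let $\Phi_\infty$ be $0$ on $[0,1]$ and $\infty$ on $(1,\infty)$. Then $\Phi_\infty^*(\sigma)=\sigma$. The {\em upper Matuszewska-Orlicz index} $\beta(\Phi)\in[1,\infty]$ is the infimum of the numbers $p$ for which there is a constant $C$ such that
$$\Phi(\lambda t)\le C\lambda^p\Phi(t)\quad\text{for all $\lambda\ge1$ and $t\ge0$}.$$
It is finite if and only if $\Phi$ satisfies the {\em $\Delta_2$ condition}, meaning that $\Phi(2t)\le C\Phi(t)$ for some $C$ and all $t\ge0$. In that case $0<\Phi(t)<\infty$ for $t>0$.

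For $s,w\ge0$, define
\begin{equation}\label{persp}
\Phi[s,w]=\sup\{\sigma s-w\Phi^*(\sigma):\Phi^*(\sigma)<\infty\}=
\begin{cases}w\,\Phi(s/w),&\text{if $w>0$},\\ s\,\Phi^\infty,&\text{if $w=0$}.\end{cases}
\end{equation}
The function $\Phi[\cdot,\cdot]$ is lower semicontinuous, positively homogeneous, and subadditive. It is increasing in $s$ and decreasing in $w$ (in the weak sense, as always in this paper).

Let $H\subset\R^n$ be open. If $f\in BV_{loc}(H)$ has derivative $Df=\nabla f\,dx+D^sf$, with $D^sf$ singular, let
$$
E_\Phi(f;H)=\int_H\Phi(h(\nabla f))\,dx+\Phi^\infty\int_Hh\left(\frac{dD^sf}{d|D^sf|}\right)d|D^sf|.
$$
For other $f$, let $E_\Phi(f;H)=\infty$. The anisotropic perimeter of $A$ in $H$ is $S_K(A;H)=E_{\Phi_1}(1_A;H)$. We omit $H$ when $H=\R^n$. For $f\in W^{1,1}_{loc}(\R^n)$, $E_\Phi(f)$ is the right-hand side of \eqref{PS}.

We need four standard facts. First, a bound on $E_\Phi(f)$ bounds $|Df|$ on bounded sets, and $E_\Phi(\cdot\,;H)$ is lower semicontinuous under $L^1_{loc}$ convergence \cite[Theorem~2.34]{AFP}. Second, $\nabla f=o$ almost everywhere on each set $\{f=c\}$ \cite[Proposition~3.73 and Theorem~3.83]{AFP}. Third, the coarea formula \cite[Theorem~3.40]{AFP} gives $E_{\Phi_1}(f;H)=\int_\R S_K(\{f>t\};H)\,dt$. Fourth, Wulff's inequality \cite[Chapter~20]{Mag} states that for $A\in\cL^n$,
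\begin{equation}\label{wulff}
S_K(A)\ge I(|A|),\quad\text{where}\quad I(r)=n|K|^{1/n}r^{(n-1)/n},
\end{equation}
with equality for dilates of $K$.

Call $\xi\in C_c^1(\R^n;\R^n)$ a {\em $\Phi$-field} if $\Phi^*(\|\xi\|_K)$ is bounded. Young's inequality $\sigma t\le\Phi(t)+\Phi^*(\sigma)$ shows that if $\xi$ is a $\Phi$-field and $E_\Phi(f)<\infty$, then
\begin{equation}\label{young}
\int f\,\dv\xi\le E_\Phi(f)+\int_{\{\nabla f\ne o\}}\Phi^*(\|\xi\|_K).
\end{equation}
Together with the second and third facts, it also shows that if $0\le f\le\tau$, $|\{f>0\}|<\infty$, and $E_\Phi(f)<\infty$, then
\begin{equation}\label{jensen}
\Phi\left[\int_0^\tau S_K(\{f>t\};H)\,dt,\ |H\cap\{0<f<\tau\}|\right]\le E_\Phi(f;H).
\end{equation}

The following formulas are of a well-known type.

\begin{lem}\label{duality}
If $f\in L^1_{loc}(\R^n)$, then
$$
E_\Phi(f)=\sup_\xi\left(\int f\,\dv\xi-\int\Phi^*(\|\xi\|_K)\right)=\sup_{(\varphi_j)}\sum_j\Phi\left[h_K\left(\int f\nabla\varphi_j\right),\int\varphi_j\right],
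$$
where $\xi$ ranges over the $\Phi$-fields and $(\varphi_j)$ over the finite families of nonnegative functions in $C^1_c(\R^n)$ with $\sum_j\varphi_j\le1$. Mollification does not increase $E_\Phi$.
\end{lem}

\begin{proof}
Denote the two suprema by $S_1$ and $S_2$. By \eqref{young}, $S_1\le E_\Phi(f)$. Given $(\varphi_j)$ and numbers $\sigma_j\ge0$ with $\Phi^*(\sigma_j)<\infty$, choose $z_j\in K$ with $z_j\cdot\int f\nabla\varphi_j=h_K(\int f\nabla\varphi_j)$. The field $\xi=\sum_j\sigma_j\varphi_jz_j$ satisfies
\begin{equation}\label{field}
\int f\,\dv\xi=\sum_j\sigma_j\,h_K\left(\int f\nabla\varphi_j\right)\quad\text{and}\quad\Phi^*(\|\xi\|_K)\le\sum_j\Phi^*(\sigma_j)\varphi_j,
\end{equation}
by convexity. Hence $S_2\le S_1$, by \eqref{persp}.

Choose a nonnegative $\varphi\in C_c^1(\R^n)$ whose translates by $\Z^n$ sum to $1$, and let $f_\delta(y)=\delta^{-n}\int f(x)\varphi((x-y)/\delta)\,dx$. For fixed $y$, finite subfamilies of the functions $\varphi((x-y)/\delta-z)$, $z\in\Z^n$, show that
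$$\sum_{z\in\Z^n}\delta^n\Phi\left(h(\nabla f_\delta(y+\delta z))\right)\le S_2.$$
Averaging over $y\in[0,\delta]^n$ gives $E_\Phi(f_\delta)\le S_2$, so $E_\Phi(f)\le S_2$ by lower semicontinuity. Finally, $E_\Phi$ is translation invariant and a supremum of continuous affine functionals, which gives the last statement.
\end{proof}

\section{Properties of rearrangements}\label{maps}

A {\em rearrangement} is a map $T:\cV(\R^n)\to\cV(\R^n)$ such that $|\{Tf>t\}|=|\{f>t\}|$ for all $t$, and such that $f\le g$, essentially, implies $Tf\le Tg$, essentially. By \cite{BGGK1} (see \cite[Propositions~3.3 and~3.5]{BGGK2}), the map $\di_T:\cL^n\to\cL^n$ defined by $\di_TA=\{T1_A=1\}$ is essentially monotonic and preserves measure, and
\begin{equation}\label{levels}
\{Tf>t\}=\di_T\{f>t\},
\end{equation}
essentially, for $t>0$. Conversely, each monotonic, measure-preserving set map $\di$ comes from a rearrangement, obtained by taking $Tf(x)$ to be the supremum of $0$ and the rational $t>0$ with $x\in\di\{f>t\}$. By \eqref{levels}, $T(\gamma\circ f)=\gamma\circ Tf$, essentially, for continuous increasing $\gamma$ with $\gamma(0)=0$. Moreover, $T$ is a contraction in $L^1$ \cite[Proposition~3.7]{BGGK2}.

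We define $\cP(T)$ to be the set of Young functions $\Phi$ such that
\begin{equation}\label{PSE}
E_\Phi(Tf)\le E_\Phi(f)
\end{equation}
for all $f\in\cV(\R^n)$. By homogeneity, $\Phi_\infty\in\cP(T)$ means that $T$ does not increase the essential supremum of $h(\nabla f)$ for Lipschitz $f$.

\begin{lem}\label{smoothenough}
If \eqref{PSE} holds for all nonnegative $f\in C_c^\infty(\R^n)$, then $\Phi\in\cP(T)$.
\end{lem}

\begin{proof}
Let $f\in\cV(\R^n)$ and $E_\Phi(f)<\infty$. Suppose first that $f\in L^1\cap L^\infty$. A mollification $g$ of $f$ is Lipschitz and tends to $0$ at infinity, so $(g-\ee)^+$ has compact support. Mollifying again, we obtain nonnegative $g_m\in C^\infty_c(\R^n)$ with $g_m\to f$ in $L^1$ and $E_\Phi(g_m)\le E_\Phi(f)$. Then $Tg_m\to Tf$ in $L^1$, and \eqref{PSE} follows by lower semicontinuity.

In general, let $\gamma_m(t)=\min\{(t-1/m)^+,m\}$. Composition with $\gamma_m$ does not increase the energy of a smooth function, so $E_\Phi(\gamma_m\circ f)\le E_\Phi(f)$, by mollification and lower semicontinuity. By the first case, $F_m=\gamma_m\circ Tf$ satisfies $E_\Phi(F_m)\le E_\Phi(f)$. If $B$ is a ball with $|B|\ge2|\{Tf>1\}|$, then $F_m\le1$ on half of $B$, so Poincar\'e's inequality bounds $\int_BF_m$ independently of $m$. As $F_m$ increases to $Tf$, it converges to $Tf$ in $L^1_{loc}$, and \eqref{PSE} follows.
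\end{proof}

For origin-symmetric $K$, the next lemma is essentially \cite[Corollary~4.12]{BGGK2}. The test function in its proof is taken from \cite[Theorem~4.8]{BGGK2}.

\begin{lem}\label{smoothinf}
A rearrangement $T$ is $K$-smoothing if and only if $\Phi_\infty\in\cP(T)$.
\end{lem}

\begin{proof}
The energy $E_{\Phi_\infty}(f)$ is $0$ if $f$ has a Lipschitz representative with
\begin{equation}\label{onesided}
f(x+z)\ge f(x)-\|z\|_K\quad\text{for all $x,z\in\R^n$},
\end{equation}
and is $\infty$ otherwise.

Let $T$ be $K$-smoothing and let $f\in C_c^\infty(\R^n)$ be nonnegative and satisfy \eqref{onesided}. For $t>d>0$ we have $\{f>t\}+dK\subset\{f>t-d\}$. Fix $z\in K$. Using \eqref{smoothing} and \eqref{levels} for rational $t$, we get $Tf(x+dz)\ge Tf(x)-d$ for almost all $x$. Hence $-z\cdot DTf\le1$ in the sense of distributions for all $z\in K$, so $E_{\Phi_\infty}(Tf)=0$. Now apply Lemma~\ref{smoothenough}.

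Conversely, let $\Phi_\infty\in\cP(T)$, let $d>0$, and let $A$ be nonempty, bounded, and measurable. The function $f(x)=(d-\inf_{y\in A}\|x-y\|_K)^+$ satisfies \eqref{onesided}, and hence so does a representative $F$ of $Tf$. Since $d\,1_A\le f\le d\,1_{A+d\,\inte K}$, the continuous function $F$ equals $d$ on $\di^*_TA$ and essentially vanishes outside $\di_T(A+d\,\inte K)$. By \eqref{onesided}, $F>0$ on $(\di_T^*A)+d\,\inte K$, so this set is essentially contained in $\di_T(A+d\,\inte K)$. By \cite[Lemma~4.4]{BGGK2}, this inclusion, for all $d$ and $A$, is equivalent to $K$-smoothing.
\end{proof}

\section{A discrete P\'olya-Szeg\H{o} inequality}\label{discrete}

A {\em triple} $(M,a,b)$ consists of a $k\times l$ matrix $M$ with nonnegative entries and row sums $1$, and row vectors $a\in(0,\infty)^k$ and $b\in[0,\infty)^l$. We let $\cA(M,a,b)$ be the set of Young functions $\Phi$ such that
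\begin{equation}\label{disc}
\sum_{j=1}^l\Phi[b_j,(uM)_j]\le\sum_{i=1}^k\Phi[a_i,u_i]
\end{equation}
for all $u\in(0,\infty)^k$. This is \eqref{introdiscrete}, with the convention \eqref{persp}. The inequality then extends to $u\in[0,\infty)^k$, because the left-hand side is lower semicontinuous in $u$ and the right-hand side is decreasing. Rescaling $u$ shows that if $c,\lambda>0$, then $\cA(M,\lambda a,\lambda b)=\cA(M,a,b)$, and that this set contains $c\,\Phi(\lambda\,\cdot)$ whenever it contains $\Phi$.

\begin{lem}\label{closed}
Let $\Phi$ be a Young function and let $(M,a,b)$ be a triple.

\noindent{\rm(i)} If $\Theta_m\in\cA(M,a,b)$ and $\Theta_m(t)\to\Phi(t)$ for all $t$ with at most one exception, then $\Phi\in\cA(M,a,b)$.

\noindent{\rm(ii)} If $\Phi\in\cA(M^{(m)},a^{(m)},b^{(m)})$ for triples of the same size converging to $(M,a,b)$, then $\Phi\in\cA(M,a,b)$.

\noindent{\rm(iii)} Each intersection of sets $\cA(M,a,b)$ is an intersection of countably many of them.
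\end{lem}

\begin{proof}
(i) For $\delta>0$ we have $\sum_j\Theta_m[b_j,(uM)_j+\delta]\le\sum_i\Theta_m[a_i,u_i]$. For a dense set of $u$, and all but finitely many $\delta$, the exceptional point is not involved and we may let $m\to\infty$. Letting $\delta\to0$, we obtain \eqref{disc} for these $u$. Any other $u$ is a limit from above of such vectors, and lower semicontinuity applies.

(ii) Use \eqref{disc} for the $m$th triple with $u_i$ replaced by $u_ia_i^{(m)}/a_i$. The right-hand side is $\sum_i(a^{(m)}_i/a_i)\Phi[a_i,u_i]$, and the left-hand side is lower semicontinuous.

(iii) By (ii), a family of triples of one size may be replaced by a countable dense subfamily.
\end{proof}

\begin{lem}\label{discextrap}
Let $\Psi\in\cA(M,a,b)$ and let $\Phi^*=\Lambda\circ\Psi^*$, where $\Lambda$ is a Young function and $\Lambda(\infty)=\infty$. Then $\Phi\in\cA(M,a,b)$.
\end{lem}

\begin{proof}
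If $\Phi^*(\sigma)<\infty$ and $\tau=\Psi^*(\sigma)$, then
$$\sigma s-w\Phi^*(\sigma)=(\sigma s-w'\Psi^*(\sigma))+(\tau w'-w\Lambda(\tau)).$$
Therefore, for all $s,w,w'\ge0$,
\begin{equation}\label{split}
\Phi[s,w]\le\Psi[s,w']+\Lambda^*[w',w].
\end{equation}
We claim that if $w>0$ and $\Phi[s,w]<\infty$, then equality holds for some $w'\ge0$. Indeed, $\Phi[s,w]$ is the supremum of the concave function $\sigma s-w\Lambda(\tau)$ over the convex set where $\Psi^*(\sigma)$ and $\Lambda(\tau)$ are finite, subject to $\Psi^*(\sigma)\le\tau$. The constraint is strictly satisfied for suitable small $\sigma,\tau>0$. Hence there is a Lagrange multiplier $w'\ge0$ \cite[Theorem~28.2]{Roc}, and this gives equality in \eqref{split}.

Let $u\in(0,\infty)^k$ make the right-hand side of \eqref{disc} finite, and choose $v_i\ge0$ with $\Phi[a_i,u_i]=\Psi[a_i,v_i]+\Lambda^*[v_i,u_i]$. By subadditivity and homogeneity,
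$$\sum_j\Lambda^*[(vM)_j,(uM)_j]\le\sum_{i,j}M_{ij}\Lambda^*[v_i,u_i]=\sum_i\Lambda^*[v_i,u_i].$$
Using this, \eqref{split}, and \eqref{disc} for $\Psi$ and $v$, we obtain
\begin{align*}
\sum_j\Phi[b_j,(uM)_j]&\le\sum_j\Psi[b_j,(vM)_j]+\sum_j\Lambda^*[(vM)_j,(uM)_j]\\
&\le\sum_i\Psi[a_i,v_i]+\sum_i\Lambda^*[v_i,u_i]=\sum_i\Phi[a_i,u_i].\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{index}
If $\Psi\in\cA(M,a,b)$ and $\beta=\beta(\Psi)$, then $\Phi_\beta\in\cA(M,a,b)$.
\end{lem}

\begin{proof}
Let $\beta=\infty$. For each $m$ there is an $s_m>0$ with $\Psi((1+1/m)s_m)>m^2\Psi(s_m)$, since otherwise iteration would give the $\Delta_2$ condition. Choose $\gamma_m$ with
$$m\Psi(s_m)<\gamma_m<\Psi((1+1/m)s_m)/m.$$
The function $\Psi(s_mt)/\gamma_m$ is at most $1/m$ for $t\le1$ and at least $m$ for $t\ge1+1/m$. So these functions converge to $\Phi_\infty$, and Lemma~\ref{closed}(i) applies.

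Let $\beta<\infty$ and $\beta<r<\beta+1$, and put $c=2(r-\beta)$. For $s>0$, let
$$G(s)=\int_s^\infty\Psi(\lambda)\lambda^{-r-1}\,d\lambda,$$
which is finite and at least $\Psi(s)s^{-r}/r$. Suppose that $\Psi(s)s^{-r}\ge cG(s)$ for all $s>0$. Then $s^cG(s)$ is decreasing, so for $\lambda\ge1$,
$$\Psi(\lambda s)(\lambda s)^{-r}/r\le G(\lambda s)\le\lambda^{-c}G(s)\le\lambda^{-c}\Psi(s)s^{-r}/c.$$
This gives $\beta\le r-c<\beta$, which is impossible. Hence there is an $s$, depending on $r$, with $\Psi(s)s^{-r}<cG(s)$. Define the Young function
$$\Theta_r(t)=\frac1{G(s)}\int_s^\infty\Psi(\lambda t)\lambda^{-r-1}\,d\lambda=t^r\,\frac{G(st)}{G(s)}.$$
Integrating \eqref{disc} for the functions $\Psi(\lambda\,\cdot)$ shows that $\Theta_r\in\cA(M,a,b)$. For fixed $t>0$, the $\Delta_2$ condition yields a constant $C(t)$, independent of $r$ and $s$, such that
$$|G(st)-G(s)|=s^{-r}\left|\int_1^t\Psi(s\lambda)\lambda^{-r-1}\,d\lambda\right|\le C(t)\Psi(s)s^{-r}\le C(t)\,c\,G(s).$$
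Thus $\Theta_r(t)\to t^\beta$ as $r\to\beta$, and Lemma~\ref{closed}(i) applies again.
\end{proof}

\section{Linearization and extrapolation}\label{linear}

The essential point in the following lemma is that one matrix serves for all Young functions in $\cP(T)$.

\begin{lem}\label{linlem}
Let $T$ be a rearrangement and let $0\not\equiv f\in C_c^\infty(\R^n)$ be nonnegative. Let $\chi_1,\dots,\chi_k$ and $\varphi_1,\dots,\varphi_l$ be nonnegative, nonzero functions in $C_c^1(\R^n)$ such that $\sum_j\varphi_j\le1$ and $\sum_i\chi_i\le1$, with equality in the latter on $\supp f$. Let $m_i=\int\chi_i$ and $c_i>\max\{h(\nabla f(x)):x\in\supp\chi_i\}$, and define
$$a_i=m_ic_i,\qquad b_j=h_K\left(\int Tf\,\nabla\varphi_j\right)\ \text{ for $j\le l$},\qquad b_{l+1}=0.$$
Then there is a $k\times(l+1)$ stochastic matrix $M$ such that $(mM)_j\le\int\varphi_j$ for $j\le l$ and $\cP(T)\subset\cA(M,a,b)$.
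\end{lem}

\begin{proof}
For $\theta\in[0,\infty)^k$, write $\theta\cdot\chi=\sum_i\theta_i\chi_i$ and define
$$f_\theta=(f-\theta\cdot\chi)^+\quad\text{and}\quad w_j(\theta)=-\int\varphi_j\,Tf_\theta.$$
As $T$ is monotonic and an $L^1$ contraction, each $w_j$ is Lipschitz and increasing in each variable, and $\sum_j\partial_iw_j\le m_i$ almost everywhere. Adding $\tau$ to every coordinate of $\theta$ changes $f_\theta$ into $(f_\theta-\tau)^+$, and hence $Tf_\theta$ into $(Tf_\theta-\tau)^+$. Therefore $\sum_i\partial_iw_j\le\int\varphi_j$ almost everywhere. Choose a sequence of values $\eta\to0$ along which the limits
\begin{equation}\label{Mdef}
M_{ij}=\lim\frac1{m_i\eta^k}\int_{(0,\eta)^k}\partial_iw_j(\theta)\,d\theta
\end{equation}
exist. Then $M_{ij}\ge0$, $\sum_{j\le l}M_{ij}\le1$, and $\sum_im_iM_{ij}\le\int\varphi_j$. Define the last column so that $M$ is stochastic.

Let $\Psi\in\cP(T)$ and let $u\in(0,\infty)^k$. Put $v_i=u_i/m_i$ and $r=v\cdot\chi$, and note that $r\ge\min_iv_i$ on $\supp f$. For $\tau,t>0$, define
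$$g_t=\min\left\{\tau,\frac{(f-\theta\cdot\chi-t)^+}{r}\right\}$$
on $\supp f$, and $g_t=0$ elsewhere. Then $g_t$ is Lipschitz with compact support, and
\begin{equation}\label{glevels}
\{g_t>s\}=\{f_{\theta+sv}>t\}\quad\text{for $0\le s<\tau$}.
\end{equation}
On the set $\{0<g_t<\tau\}$, we have $r\nabla g_t=\nabla f-\sum_i(\theta_i+g_tv_i)\nabla\chi_i$. If $\theta$ and $\tau$ are sufficiently small, as we now assume, the choice of the $c_i$ gives $r\,h(\nabla g_t)\le c\cdot\chi$ there, and hence
$$r\,\Psi(h(\nabla g_t))\le\Psi[c\cdot\chi,v\cdot\chi]\le\sum_i\chi_i\Psi[c_i,v_i].$$
For fixed $x$, the set of $t$ with $0<g_t(x)<\tau$ has length at most $\tau r(x)$. Therefore
\begin{equation}\label{genergy}
\int_0^\infty E_\Psi(g_t)\,dt\le\tau\sum_im_i\Psi[c_i,v_i]=\tau Q,\quad\text{where}\quad Q=\sum_i\Psi[a_i,u_i].
\end{equation}
We may assume that $Q<\infty$.

Let $\sigma_1,\dots,\sigma_l\ge0$ satisfy $\Psi^*(\sigma_j)<\infty$, and let $\xi$ be the field in \eqref{field}, with $f$ and $\Phi$ replaced by $Tf$ and $\Psi$. By \eqref{levels} and \eqref{glevels}, $Tg_t$ essentially equals $0$ outside $\{Tf_\theta>t\}$ and $\tau$ on $\{Tf_{\theta+\tau v}>t\}$. Its gradient thus vanishes almost everywhere outside the difference $Z_t$ of these two sets. Since $\Psi\in\cP(T)$, it follows from \eqref{young} that
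$$
\int_0^\tau\int_{\{Tf_{\theta+sv}>t\}}\dv\xi\,dx\,ds=\int Tg_t\,\dv\xi\le E_\Psi(g_t)+\sum_j\Psi^*(\sigma_j)\int_{Z_t}\varphi_j.
$$
The inner integral on the left is a difference of two bounded functions, each monotonic in $s$ and in $t$, so Fubini's theorem applies. Integrating over $t>0$ and using \eqref{genergy}, we get
$$
\int_0^\tau\int Tf_{\theta+sv}\,\dv\xi\,dx\,ds\le\tau Q+\sum_j\Psi^*(\sigma_j)\left(w_j(\theta+\tau v)-w_j(\theta)\right).
$$
Divide by $\tau$ and let $\tau\to0$. Since $Tf_\theta$ depends continuously on $\theta$ in $L^1$, we obtain
$$\int Tf_\theta\,\dv\xi\le Q+\sum_j\Psi^*(\sigma_j)\sum_iv_i\,\partial_iw_j(\theta)$$
for almost all small $\theta$. Averaging over $(0,\eta)^k$ and using \eqref{Mdef} and \eqref{field} yields
$$\sum_{j\le l}\left(\sigma_jb_j-(uM)_j\Psi^*(\sigma_j)\right)\le Q.$$
The supremum over the $\sigma_j$ gives \eqref{disc} for $\Psi$, because $b_{l+1}=0$.
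\end{proof}

\begin{thm}\label{half}
If $T$ is a rearrangement, then $\cP(T)$ is the intersection of the sets $\cA(M,a,b)$ that contain it.
\end{thm}

\begin{proof}
Let $\Phi$ belong to this intersection, and let $0\not\equiv f\in C_c^\infty(\R^n)$ be nonnegative with $E_\Phi(f)<\infty$. Taking $u=m$ in \eqref{disc} for the triple in Lemma~\ref{linlem}, we get
$$\sum_{j\le l}\Phi\left[b_j,\int\varphi_j\right]\le\sum_{j\le l}\Phi[b_j,(mM)_j]\le\sum_im_i\Phi(c_i).$$
The family $(\varphi_j)$ is arbitrary, so Lemma~\ref{duality} gives $E_\Phi(Tf)\le\int\sum_i\Phi(c_i)\chi_i$.

Suppose that $\Phi$ is finite at some point greater than $\max h(\nabla f)$. Choose the $\chi_i$ with supports that meet $\supp f$ and have diameter at most $\delta$, and choose each $c_i$ within $\delta$ of its lower bound. As $\delta\to0$, $\sum_i\Phi(c_i)\chi_i$ converges uniformly to $\Phi(h(\nabla f))$, with supports in a fixed bounded set. This proves \eqref{PSE}. In general, the extra assumption holds for $\lambda f$ when $0<\lambda<1$, so $E_\Phi(\lambda Tf)\le E_\Phi(\lambda f)\le E_\Phi(f)$, and we may let $\lambda\to1$. By Lemma~\ref{smoothenough}, $\Phi\in\cP(T)$.
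\end{proof}

Theorem~\ref{half} and Lemma~\ref{discextrap} combine to give the following result.

\begin{thm}\label{extrap}
Let $T$ be a rearrangement and let $\Psi\in\cP(T)$. If $\Phi^*=\Lambda\circ\Psi^*$ for a Young function $\Lambda$, then $\Phi\in\cP(T)$.
\end{thm}

If $\Phi^\infty=\infty$, functions of finite $\Phi$-energy lie in $W^{1,1}_{loc}(\R^n)$. The next result covers Young functions of linear growth. As in \cite[Section~6]{BGGK2}, it relies on the criterion of de La Vall\'ee Poussin.

\begin{prop}\label{sobolev}
Suppose that $\cP(T)$ contains a function $\Psi$ with $\Psi^\infty=\infty$. If $\Phi\in\cP(T)$, $f\in W^{1,1}_{loc}(\R^n)\cap\cV(\R^n)$, and $E_\Phi(f)<\infty$, then $Tf\in W^{1,1}_{loc}(\R^n)$.
\end{prop}

\begin{proof}
We know that $Tf\in BV_{loc}(\R^n)$. Let $c>0$. The set $\{f>c\}$ has finite measure, so $h(\nabla f)$ is integrable over it. Hence there is a Young function $\Theta_0$ with $\Theta_0^\infty=\infty$ and $E_{\Theta_0}((f-c)^+)<\infty$. Both $\Theta_0^*$ and $\Psi^*$ are real-valued, and $\Psi^*$ tends to infinity. So there are a real-valued Young function $\Lambda$ and a constant $C$ with $\Lambda\circ\Psi^*\ge\Theta_0^*-C$. Then $\Theta=(\Lambda\circ\Psi^*)^*$ satisfies $\Theta\le\Theta_0+C$ and $\Theta^\infty=\infty$, and $\Theta\in\cP(T)$ by Theorem~\ref{extrap}. It follows that $E_\Theta((Tf-c)^+)<\infty$. Thus $(Tf-c)^+\in W^{1,1}_{loc}(\R^n)$, with gradient $1_{\{Tf>c\}}\nabla Tf$. As $c\to0$, these functions and their gradients converge in $L^1_{loc}$.
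\end{proof}

\begin{cor}\label{smoothBV}
Let $T$ be a $K$-smoothing rearrangement and let $\Phi$ be a Young function. Then $E_\Phi(Tf)\le E_\Phi(f)$ for all $f\in\cV(\R^n)$. If, in addition, $f\in W^{1,1}_{loc}(\R^n)$ and $E_\Phi(f)<\infty$, then $Tf\in W^{1,1}_{loc}(\R^n)$.
\end{cor}

\begin{proof}
Use Lemma~\ref{smoothinf}, Theorem~\ref{extrap} with $\Psi=\Phi_\infty$ and $\Lambda=\Phi^*$, and Proposition~\ref{sobolev}.
\end{proof}

\section{Rearrangements with prescribed P\'olya-Szeg\H{o} inequalities}\label{construct}

Let $N(x)=|K|\,\|x\|_K^n$ and $\Gamma=\{N=1\}$. Since $|\{N<r\}|=r$, there is a probability measure $\mu$ on $\Gamma$ such that
\begin{equation}\label{polar}
\int g=\int_\Gamma\int_0^\infty g(r^{1/n}y)\,dr\,d\mu(y)
\end{equation}
for integrable $g$. A function on $\Gamma$ is identified with its $0$-homogeneous extension to $\R^n\setminus\{o\}$, and $\nabla$ always refers to this extension. If $U$ is a positive Lipschitz function on $\Gamma$, define $R(U)=\{x\ne o:N(x)<U(x)\}$, and for $y\in\Gamma$ let
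$$x_U(y)=U(y)^{1/n}y\quad\text{and}\quad\nu_U(y)=\nabla(N-U)(x_U(y))=\nabla N(x_U(y))-U(y)^{-1/n}\nabla U(y).$$
For $\xi\in C_c^1(\R^n;\R^n)$, we have
\begin{equation}\label{divthm}
\int_{R(U)}\dv\xi=\int_\Gamma\xi(x_U)\cdot\nu_U\,d\mu.
\end{equation}
To see this, approximate $1_{R(U)}$ by smooth step functions of $N-U$, integrate by parts, and use \eqref{polar}. Consequently, for each open cone $Y$ with vertex $o$,
\begin{equation}\label{sector}
|R(U)\cap Y|=\int_{\Gamma\cap Y}U\,d\mu\quad\text{and}\quad S_K(R(U);Y)=\int_{\Gamma\cap Y}h_K(\nu_U)\,d\mu.
\end{equation}
If $U$ is a constant $r$, then $R(U)$ is essentially a dilate of $K$ and $h_K(\nu_U)=I(r)$. We put $R(0)=\emptyset$.

\begin{lem}\label{corrugate}
Let $g\ge0$ be a Lipschitz function on $\Gamma$ with support in $\{x_n>0\}$, and let $\eta>0$. There is a Lipschitz function $\omega$ on $\Gamma$ such that $\int_\Gamma\omega\,d\mu=0$, $|\omega|\le\eta$, and $|h_K(-\nabla\omega)-g|\le1$ $\mu$-almost everywhere.
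\end{lem}

\begin{proof}
The $0$-homogeneous function $\ell(x)=x_1/x_n$ has nonzero gradient on $\{x_n>0\}$. The functions $\lambda_\pm=1/h_K(\mp\nabla\ell)$ are locally Lipschitz on $\Gamma\cap\{x_n>0\}$. With $\langle\cdot\rangle$ denoting the fractional part, let
$$\omega_\delta=\delta\,g\min\left\{\lambda_+\langle\ell/\delta\rangle,\ \lambda_-\left(1-\langle\ell/\delta\rangle\right)\right\}$$
on $\supp g$, and $\omega_\delta=0$ elsewhere. Then $\omega_\delta$ is Lipschitz and $\omega_\delta=O(\delta)$. At almost all points of $\supp g$, $\nabla\omega_\delta$ is $g\lambda_+\nabla\ell+O(\delta)$ or $-g\lambda_-\nabla\ell+O(\delta)$, uniformly. In both cases, $h_K(-\nabla\omega_\delta)=g+O(\delta)$. Take $\delta$ small and subtract the mean.
\end{proof}

\begin{lem}\label{realize}
Let $(M,a,b)$ be a triple. For each $0<\ee<1/2$, there are a rearrangement $T$ and a triple $(M',a',b')$ of the same size, converging to $(M,a,b)$ as $\ee\to0$, with the following properties.

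\noindent{\rm(i)} Unless $1/2<|A|<2$, the set $\di_TA$ is essentially the dilate of $K$ with measure $|A|$.

\noindent{\rm(ii)} $\cA(M,a,b)\subset\cP(T)$.

\noindent{\rm(iii)} If \eqref{PSE} holds for each $f\in\cV(\R^n)$ whose nonempty sets $\{f>t\}$, $t>0$, all have measure in $(1/2,2)$, then $\Phi\in\cA(M',a',b')$.
\end{lem}

\begin{proof}
{\em Step 1: The construction.} Let $H_1,\dots,H_k$ and $Y_1,\dots,Y_l$ be two partitions of $\R^n$, up to null sets, into open cones with vertex $o$ that meet $\{x_n>0\}$. Choose Lipschitz functions $\varphi_j\ge0$ on $\Gamma$ with supports in $Y_j\cap\{x_n>0\}$ and $\int_\Gamma\varphi_j\,d\mu=1$. Let $C_1\ge1$ bound all $|\varphi_j-1|$ and $h_K(\pm\nabla\varphi_j)$ on $\Gamma$, and let $C_0-4$ bound $h_K(\pm\nabla N)$ on $\{N\le2\}$.

Choose $L$ so large that
\begin{equation}\label{Lbig}
L\|a\|_1\ge2C_0/\ee
\end{equation}
and that there are integers $n_i$ for which $P_i=n_i^{1/n}I(1/k)$ satisfies $La_i<P_i<(1+\ee)La_i$. In each $H_i$, place $n_i$ disjoint translates of the dilate $\rho_iK$ with measure $1/(kn_i)$. Their union $A_0$ has $|A_0|=1$, $|A_0\cap H_i|=1/k$, and $S_K(A_0;H_i)=P_i$. For $A\in\cL^n$, define
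$$d(A)=|A\triangle A_0|\quad\text{and}\quad v_i(A)=|A\cap H_i|-1/k.$$
Then $\|v(A)M\|_1\le\|v(A)\|_1\le d(A)$. By lower semicontinuity, there is a $0<\eta_1\le\ee/(C_1+2)$ such that
\begin{equation}\label{perlower}
S_K(A;H_i)\ge La_i\quad\text{for all $i$, whenever $d(A)\le\eta_1$}.
\end{equation}
Because $1/t$ is not integrable at $0$, there are $0<\eta_0<\eta_1$ and a $C^1$ function $\alpha:[0,\infty)\to[0,1-\ee]$ such that
$$\alpha=1-\ee\ \text{ on $[0,\eta_0]$},\qquad\alpha=0\ \text{ on $[\eta_1,\infty)$},\qquad|\alpha'(t)|\le\frac{\ee}{4C_1t}.$$
Let $\omega$ be supplied by Lemma~\ref{corrugate} with $g=(1-\ee)L\sum_jb_j\varphi_j$ and $\eta=\eta_0$. Finally, define
$$
W_A=\sum_j(v(A)M)_j(\varphi_j-1)+\omega,\qquad U_A=|A|+\alpha(d(A))\,W_A,\qquad\di A=R(U_A).
$$
We write $\alpha$ for $\alpha(d(A))$ when the set is clear.

If $d(A)\ge\eta_1$, then $U_A=|A|$; this will give (i). Suppose that $d(A)\le\eta_1$. Since $|W_A|\le C_1d(A)+\eta_0$, we have $|U_A-1|\le(C_1+2)\eta_1\le\ee$, and hence $1-\ee\le U_A^{-1/n}\le1/(1-\ee)\le2$. The choices of $C_0$ and $\omega$, together with $C_1d(A)\le1$, give $|h_K(\nu_{U_A})-\alpha U_A^{-1/n}g|\le C_0$. Therefore
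\begin{equation}\label{gradbounds}
(1-\ee)^2\alpha L\sum_jb_j\varphi_j-C_0\le h_K(\nu_{U_A})\le\alpha L\sum_jb_j\varphi_j+C_0
\end{equation}
$\mu$-almost everywhere. As $W_A$ has mean zero, $|\di A|=|A|$ for all $A$.

{\em Step 2: Monotonicity.} Let $(A_s)$ be an increasing family in $\cL^n$. Consider a value of $s$ where $d(A_s)$ and all $v_i(A_s)$ are differentiable, and let $u_i\ge0$ be the derivative of $v_i(A_s)$. The derivative of $|A_s|$ is $\|u\|_1=\sum_j(uM)_j$, and that of $d(A_s)$ is at most $\|u\|_1$ in absolute value. Since $\alpha'$ vanishes on $[0,\eta_0]$, we have $|\alpha'(d(A))W_A|\le\ee/2$ for every $A$. Hence, at each point of $\Gamma$,
\begin{equation}\label{speed}
\partial_sU_{A_s}\ge\left(1-\alpha-\frac\ee2\right)\|u\|_1+\alpha\sum_j(uM)_j\varphi_j\ge\frac\ee2\|u\|_1+\alpha\sum_j(uM)_j\varphi_j.
\end{equation}
If $A\subset B$, apply this to $A_s=A\cup\{x\in B:\|x\|<s\}$, for which all the functions involved are locally Lipschitz in $s$. We obtain $U_A\le U_B$. Thus $\di$ is monotonic and measure preserving, and it determines a rearrangement $T$ satisfying (i).

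{\em Step 3: Proof of} (ii). Let $\Phi\in\cA(M,a,b)$ and let $f\in C_c^\infty(\R^n)$ be nonnegative with $E_\Phi(f)<\infty$. For $0<t<\max f$, put
$$A_t=\{f>t\},\qquad U_t=U_{A_t},\qquad s_i(t)=S_K(A_t;H_i),\qquad u_i(t)=-\frac{d}{dt}|A_t\cap H_i|.$$
The functions $v_i(A_t)$ and $d(A_t)$ have locally bounded variation, so they are differentiable for almost all $t$. Apply \eqref{jensen} to $\min\{(f-t)^+,\delta\}$ and $H_i$, divide by $\delta$, and let $\delta\to0$. By the lower semicontinuity of $\Phi[\cdot,\cdot]$, we find that $\Phi[s_i,u_i]\le-\frac{d}{dt}\int_{A_t\cap H_i}\Phi(h(\nabla f))$ for almost all $t$. Therefore
\begin{equation}\label{input}
\int_0^{\max f}\sum_i\Phi[s_i,u_i]\,dt\le E_\Phi(f).
\end{equation}

We claim that for almost all $t$,
\begin{equation}\label{perlevel}
\int_\Gamma\Phi\left[h_K(\nu_{U_t}),-\partial_tU_t\right]d\mu\le\sum_i\Phi[s_i,u_i].
\end{equation}
If $d(A_t)\ge\eta_1$, then $\alpha$ and $\alpha'$ vanish at $d(A_t)$, and the left-hand side is $\Phi[I(|A_t|),\|u\|_1]$. By the coarea formula, $\sum_is_i=S_K(A_t)$ for almost all $t$, so \eqref{perlevel} follows from \eqref{wulff} and subadditivity. If $d(A_t)<\eta_1$, then \eqref{gradbounds}, \eqref{speed}, and subadditivity show that the integrand is at most
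$$\frac\ee2\,\Phi\left[\frac{2C_0}\ee,\|u\|_1\right]+\alpha\sum_j\varphi_j\,\Phi[Lb_j,(uM)_j].$$
Using \eqref{Lbig} for the first term and $\Phi\in\cA(M,La,Lb)$ for the second, we see that the integral is at most $(\ee/2+\alpha)\sum_i\Phi[La_i,u_i]$. Now \eqref{perlevel} follows from $\alpha\le1-\ee$ and \eqref{perlower}.

Let $\xi$ be a $\Phi$-field. By \eqref{levels}, \eqref{divthm}, and \eqref{persp},
\begin{align*}
\int Tf\,\dv\xi&=\int_0^{\max f}\int_\Gamma\xi(x_{U_t})\cdot\nu_{U_t}\,d\mu\,dt\\
&\le\int_0^{\max f}\int_\Gamma\Big(\Phi\left[h_K(\nu_{U_t}),-\partial_tU_t\right]+\Phi^*\left(\|\xi(x_{U_t})\|_K\right)(-\partial_tU_t)\Big)\,d\mu\,dt.
\end{align*}
The first term contributes at most $E_\Phi(f)$, by \eqref{input} and \eqref{perlevel}. For each $y$, the function $U_t(y)$ is decreasing in $t$, so the substitution $r=U_t(y)$ and \eqref{polar} show that the second term contributes at most $\int\Phi^*(\|\xi\|_K)$. Lemmas~\ref{duality} and~\ref{smoothenough} give $\Phi\in\cP(T)$.

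{\em Step 4: Proof of} (iii). Define
$$M'_{ij}=(1-\ee)M_{ij}+\ee\,\mu(\Gamma\cap Y_j),\qquad a_i'=P_i/L,\qquad b_j'=\left((1-\ee)^3b_j-C_0/L\right)^+.$$
This is a triple, and by \eqref{Lbig} it converges to $(M,a,b)$ as $\ee\to0$. Let $u\in(0,\infty)^k$ with $\sum_i\Phi[P_i,u_i]<\infty$, and let $\tau>0$ be so small that $\tau\|u\|_1\le\eta_0$ and $\tau u_i/P_i<\rho_i$ for all $i$. On each component $z+\rho_iK$ of $A_0\cap H_i$, define
$$f(x)=\min\left\{\tau,\ \frac{P_i}{u_i}\left(\rho_i-\|x-z\|_K\right)\right\},$$
and let $f=0$ outside $A_0$. Put $B=\{f=\tau\}$ and $\bar u_i=|H_i\cap(A_0\setminus B)|$. Since $|\rho K|-|(\rho-\delta)K|\le\delta S_K(\rho K)$, we have $\bar u_i\le\tau u_i$. Also, $h(\nabla f)=P_i/u_i$ almost everywhere on $H_i\cap(A_0\setminus B)$. Hence
\begin{equation}\label{testenergy}
E_\Phi(f)\le\tau\sum_i\Phi[P_i,u_i].
\end{equation}

Each set $A$ with $B\subset A\subset A_0$ has $d(A)\le\eta_0$, so $\alpha=1-\ee$ for these sets. In particular, the hypothesis in (iii) applies to $f$. By \eqref{sector} and \eqref{gradbounds}, $S_K(\{Tf>t\};Y_j)\ge Lb_j'$ for $0<t<\tau$. Furthermore,
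$$U_{A_0}-U_B=\ee\|\bar u\|_1+(1-\ee)\sum_j(\bar uM)_j\varphi_j,$$
so \eqref{sector} gives
$$|Y_j\cap\{0<Tf<\tau\}|\le|Y_j\cap(\di A_0\setminus\di B)|=(\bar uM')_j\le\tau(uM')_j.$$
Applying \eqref{jensen} to $Tf$ in each $Y_j$, and then \eqref{PSE} and \eqref{testenergy}, we obtain
$$\tau\sum_j\Phi[Lb'_j,(uM')_j]\le E_\Phi(Tf)\le\tau\sum_i\Phi[La_i',u_i].$$
Thus $\Phi\in\cA(M',La',Lb')=\cA(M',a',b')$.
\end{proof}

\begin{thm}\label{main}
Let $\cF$ be a set of Young functions. There is a rearrangement $T:\cV(\R^n)\to\cV(\R^n)$ with $\cP(T)=\cF$ if and only if $\cF$ is an intersection of sets $\cA(M,a,b)$.
\end{thm}

\begin{proof}
Necessity is Theorem~\ref{half}. For sufficiency, we may assume by Lemma~\ref{closed}(iii) that the family of triples is countable. We may also assume that it is nonempty, since the $1\times1$ triple $(1,1,1)$ imposes no condition. Apply Lemma~\ref{realize} to each triple in the family with $\ee=1/3,1/4,\dots$, and list the resulting rearrangements as $T_1,T_2,\dots$.

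The substitution $f\mapsto\lambda f(\cdot/\lambda)$ multiplies every energy by $\lambda^n$. We may therefore replace $\di_{T_m}$ by the map $A\mapsto\lambda\,\di_{T_m}(A/\lambda)$, where $\lambda^n=4^m$, provided that the interval $(1/2,2)$ in Lemma~\ref{realize} is replaced by $(2\cdot4^{m-1},2\cdot4^m)$. Let $J_1=[0,8]$ and $J_m=[2\cdot4^{m-1},2\cdot4^m]$ for $m\ge2$, and define $\di A=\di_{T_m}A$ when $|A|\in J_m$. By Lemma~\ref{realize}(i), the definitions essentially agree at the endpoints. If $A\subset B$, we can insert sets between $A$ and $B$ whose measures are the intervening endpoints, so $\di$ is monotonic. It preserves measure, and hence determines a rearrangement $T$.

Let $\Phi\in\cF$ and let $f\in C_c^\infty(\R^n)$ be nonnegative. Put $t_0=\max f$ and $t_m=\inf\{t\ge0:|\{f>t\}|\le2\cdot4^m\}$ for $m\ge1$. Then $f$ is the sum of the functions $f_m=\min\{(f-t_m)^+,t_{m-1}-t_m\}$, of which only finitely many are nonzero. The nonempty superlevel sets of $f_m$ have measure in $J_m$, so $Tf_m=T_mf_m$. The functions $Tf_m$ are the corresponding layers of $Tf$, and their gradients are nonzero on essentially disjoint sets. By Lemma~\ref{realize}(ii),
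$$E_\Phi(Tf)\le\sum_mE_\Phi(T_mf_m)\le\sum_mE_\Phi(f_m)=E_\Phi(f).$$
So $\Phi\in\cP(T)$, by Lemma~\ref{smoothenough}.

Conversely, let $\Phi\in\cP(T)$. Since $T$ and $T_m$ agree on the functions in Lemma~\ref{realize}(iii), $\Phi$ belongs to all the sets $\cA(M',a',b')$. Letting $\ee\to0$ and using Lemma~\ref{closed}(ii), we conclude that $\Phi\in\cF$.
\end{proof}

\section{Power functions and the necessity of smoothing}\label{powers}

Let $0<\delta<1$ and $z_1,z_2\ge0$. For the triple with $M=(\delta,1-\delta)$, $a=1$, and $b=(\delta z_1,(1-\delta)z_2)$, condition \eqref{disc} reads
\begin{equation}\label{twopoint}
\delta\,\Phi(z_1s)+(1-\delta)\,\Phi(z_2s)\le\Phi(s)\quad\text{for all $s>0$}.
\end{equation}
By Theorem~\ref{main}, any system of conditions \eqref{twopoint} defines the set $\cP(T)$ of some rearrangement $T$.

For $1\le p<\infty$, let $\cC_p$ be the set of real-valued Young functions $\Phi$ such that $\Phi(t^{1/p})$ is concave.

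\begin{thm}\label{powerhyp}
Let $1\le p<\infty$. If $T$ is a rearrangement and $\Phi_p\in\cP(T)$, then $\cC_p\subset\cP(T)$. There is a rearrangement $T$ with $\cP(T)=\cC_p$.
\end{thm}

\begin{proof}
The set $\cC_1$ consists of the multiples of $\Phi_1$, so for the first statement we may assume that $p>1$. If $\Phi\in\cC_p$, then $\Phi$ is an infimum of functions $c_1+c_2t^p$ with $c_1\ge0$ and $c_2>0$. The conjugate of each of these is an affine function of $\sigma^{p/(p-1)}$, and hence of $\Phi_p^*(\sigma)$. Their supremum $\Phi^*$ is therefore a convex function of $\Phi_p^*$, and Theorem~\ref{extrap} applies.

For the second statement, take all conditions \eqref{twopoint} with $\delta z_1^p+(1-\delta)z_2^p=1$. Since a Young function is finite near $0$, they force $\Phi$ to be real-valued, and together they say exactly that $\Phi(t^{1/p})$ is concave.
\end{proof}

\begin{thm}\label{powerconcl}
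Let $\Psi$ be a Young function. If $T$ is a rearrangement and $\Psi\in\cP(T)$, then $\Phi_p\in\cP(T)$ for $1\le p\le\beta(\Psi)$. There is a rearrangement $T$ such that $\Psi\in\cP(T)$ and $\Phi_p\notin\cP(T)$ for all $\beta(\Psi)<p\le\infty$.
\end{thm}

\begin{proof}
Let $\beta=\beta(\Psi)$. If $\Psi\in\cP(T)$, then $\Phi_\beta\in\cP(T)$, by Theorem~\ref{half} and Lemma~\ref{index}. The smaller exponents follow from Theorem~\ref{powerhyp} if $\beta<\infty$, and from Theorem~\ref{extrap} if $\beta=\infty$.

For the second statement, we may assume that $\beta<\infty$. For each $r>\beta$, choose $C_r\ge1$ with $\Psi(zs)\le C_rz^r\Psi(s)$ for all $z\ge1$ and $s\ge0$. Take all conditions \eqref{twopoint} with
$$z_1=z>1,\qquad z_2=1/2,\qquad\delta=1/(2C_rz^r),\qquad r>\beta.$$
They are satisfied by $\Psi$, because $\Psi(s/2)\le\Psi(s)/2$. If $\beta<r<p<\infty$, then $\delta z^p>1$ for large $z$, so $\Phi_p$ violates one of them. The function $\Phi_\infty$ violates each of them at $s=1$.
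\end{proof}

\begin{cor}\label{exponents}
Let $T$ be a rearrangement with $\cP(T)\neq\emptyset$. Then $S_K(\di_TA)\le S_K(A)$ for all $A\in\cL^n$, and
$$\{p\in[1,\infty]:\Phi_p\in\cP(T)\}=[1,p_0]$$
for some $p_0\in[1,\infty]$. Every value of $p_0$ occurs, and $p_0=\infty$ if and only if $T$ is $K$-smoothing.
\end{cor}

\begin{proof}
By Theorem~\ref{powerconcl}, the set of exponents is an interval containing $1$, and \eqref{PSE} with $\Phi=\Phi_1$ and $f=1_A$ is the perimeter inequality. The interval is closed, by Theorem~\ref{half} and Lemma~\ref{closed}(i). The last sentence follows from Theorem~\ref{powerhyp} and Lemma~\ref{smoothinf}, the identity map giving $p_0=\infty$.
\end{proof}

Our final result answers the question in \cite{BGGK2}. Part (ii) is stated so that the example satisfies the full conclusion of \cite[Theorems~6.3 and~7.3]{BGGK2}.

\begin{cor}\label{necessity}
Let $\Phi$ be a Young function.

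\noindent{\rm(i)} If $\Phi$ fails the $\Delta_2$ condition, then a rearrangement $T$ satisfies \eqref{PSE} for all nonnegative $f\in C_c^\infty(\R^n)$ if and only if it is $K$-smoothing.

\noindent{\rm(ii)} If $\Phi$ satisfies the $\Delta_2$ condition, then there is a rearrangement $T$ that is not $K$-smoothing, such that $Tf\in W^{1,1}_{loc}(\R^n)$ and \eqref{PS} holds whenever $f\in W^{1,1}_{loc}(\R^n)\cap\cV(\R^n)$ and $E_\Phi(f)<\infty$.
\end{cor}

\begin{proof}
(i) Here $\beta(\Phi)=\infty$, so necessity follows from Lemma~\ref{smoothenough}, Theorem~\ref{powerconcl}, and Lemma~\ref{smoothinf}. Sufficiency is Corollary~\ref{smoothBV}.

(ii) Choose $C\ge4$ with $\Phi(2t)\le C\Phi(t)$ for all $t$. Let $T$ be a rearrangement for which $\cP(T)$ is defined by the single condition \eqref{twopoint} with $z_1=2$, $z_2=1/2$, and $\delta=1/(2C)$. Then $\cP(T)$ contains $\Phi$ and $\Phi_2$, but not $\Phi_\infty$. The result follows from Proposition~\ref{sobolev} and Lemma~\ref{smoothinf}.
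\end{proof}

\end{document}
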